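\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Int}{Int}

\title[Multiples of powers of the binomial polynomials]{Factorizations of the multiples of powers of the binomial polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rissner and Windisch proved that the powers of $\binom xn$ factor uniquely in $\Int(\Z)$. We determine by how much these powers can be multiplied before uniqueness is lost. Let $n\ge3$ and $n^*=n/\gcd(n,2)$. Then $c\binom xn^m$ factors uniquely for all $m$ and all positive integers $c<n^*$, and this fails for $c=n^*$. More generally, we list all factorizations of $c\binom xn^m$ for $c<n(n-1)/12$. For $m\ge2$ there is only one if and only if $n^*\nmid c$, and the bound on $c$ is optimal for infinitely many $n$. We also decide whether $\binom xn$ is absolutely irreducible over $\Z[1/d]$: for all $n$ when $d$ is a prime power, and for all but finitely many $n$ when $d$ is arbitrary.
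\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the polynomials
\[
c\binom xn^m=c\left(\frac{x(x-1)\cdots(x-n+1)}{n!}\right)^m,
\]
where $c$, $m$ and $n$ are positive integers, and with their factorizations into irreducible elements of the ring $\Int(\Z)=\{f\in\Q[x]\mid f(\Z)\subseteq\Z\}$. Factorizations which differ only in order and signs are regarded as equal.

It is classical that $\binom xn$ is irreducible in $\Int(\Z)$, see \cite{CC97,CC16}. An irreducible element is \emph{absolutely irreducible} if each of its powers has only one factorization. Many irreducible elements of $\Int(\Z)$ lack this property \cite{Nak}. For $\binom xn$ it was established by McClain \cite{McC} and by Frisch and Nakato \cite{FN} when $n$ is prime, and by Rissner and Windisch \cite{RW} for all $n$. Equivalently, the monadic submonoid $[\![\binom xn]\!]$, which consists of the divisors of the powers of $\binom xn$, is factorial.

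Later work has concentrated on one prime at a time. Over a discrete valuation domain, Frisch, Nakato and Rissner \cite{FNR} classified the split absolutely irreducible polynomials. They deduced that generalized binomial polynomials over a Dedekind domain are absolutely irreducible if their degree is a power of the norm of a prime. Hiebler, Nakato and Rissner \cite{HNR} characterized all absolutely irreducible polynomials over a discrete valuation domain by means of their fixed divisor kernel. Tichy and Windisch \cite{TW} treated the Carlitz polynomials over $\mathbb F_q[t]$. As far as we know, the theorem of \cite{RW} has remained the strongest result on $\binom xn$ for general $n$.

That theorem is the case $c=1$ of our problem. The familiar identity $n\binom xn=x\binom{x-1}{n-1}$ shows that uniqueness fails for $c=n$. We prove that, for odd $n\ge3$, it holds for every $c<n$ and every $m$. For even $n\geq4$ the exact threshold is $n/2$, because of an identity involving the Narayana numbers. We then go past the threshold and find all factorizations for $c<n(n-1)/12$. The resulting criterion for uniqueness does not extend to all $c$, unless $n$ is prime or $n=4$. For arbitrary $c$ we give an exact criterion in terms of valuations and explicit necessary and sufficient conditions which differ in the small primes, but no closed form.

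Letting $c$ run through the powers of an integer $d$ amounts to inverting $d$. Our method therefore also applies to $\Int(\Z[1/d])$, and to polynomials whose roots form an arithmetic progression of difference $d$.

Several ideas are taken from earlier work. From \cite{RW} we take the encoding of factors by exponent vectors, the use of a prime close to $n$ for the inner exponents, and the use of large prime divisors of $n(n-1)\cdots(n-J+1)$ for the outer ones. We evaluate at the fixed divisor witnesses of \cite{HNR}. These papers ask whether certain valuations are constant. We measure how much they vary, and this requires control of the full power of each prime, including the small primes.

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:cost} we attach to each exponent vector an integer, its \emph{cost}, which has to divide $c$. In Section~\ref{sec:tools} we estimate an explicit integer $D(n,J)$. In Section~\ref{sec:depth} we show that $D(n,J)$ divides the cost and complete the proofs. The finitely many numerical cases are displayed and can be checked by hand.

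\section{Results}\label{sec:results}

Throughout, $n\ge3$, and we put
\[
B=\binom xn,\qquad n^*=\frac n{\gcd(n,2)},\qquad Q=\frac{x(x-n+1)}{\gcd(n,2)},\qquad N=\frac1n\binom{x-1}{n-1}\binom x{n-1}.
\]
Clearly $Q\in\Int(\Z)$. The polynomial $N$, whose values include Narayana numbers, equals $\binom{x-1}{n-1}\binom x{n-1}-\binom xn\binom{x-1}{n-2}$, so $N\in\Int(\Z)$ as well. We have
\begin{align}
nB&=x\cdot\tbinom{x-1}{n-1},\label{id1}\\
nB&=(x-n+1)\cdot\tbinom x{n-1},\label{id2}\\
nB^2&=x\cdot(x-n+1)\cdot N,\label{id3}\\
\tfrac n2B^2&=Q\cdot N\qquad\text{for even }n.\label{id4}
\end{align}
The \emph{trivial factorization} of $cB^m$ consists of the prime factors of $c$ and $m$ copies of $B$. To \emph{apply} one of these identities means to replace factors whose product is its left side by the factors on its right side.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $1\le c<\max\{n^*,\,n(n-1)/12\}$. The non-trivial factorizations of $c\binom xn^m$ in $\Int(\Z)$ are exactly those which arise from the trivial one by a single application of one of \eqref{id1}--\eqref{id4}. In particular, for $m\ge2$ the number of factorizations is
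\[
\begin{cases}
1&\text{if }n^*\nmid c,\\
2&\text{if }n^*\mid c\text{ and }n\nmid c,\\
4&\text{if }n\mid c\text{ and }n\text{ is odd},\\
5&\text{if }n\mid c\text{ and }n\text{ is even}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
The least positive integer $c$ such that $c\binom xn^m$ factors non-uniquely for some $m$ is $n$ if $n$ is odd, and $n/2$ if $n$ is even.
\end{corollary}

The next result shows that the range in Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $n\ge16$, $n\equiv4\pmod{12}$ and $c=n(n-1)/12$. Then $n^*\nmid c$, but $cB^2$ factors non-uniquely.
\item The elements $cB^m$ factor uniquely for all $m$ and all $c$ with $n^*\nmid c$ if and only if $n$ is prime or $n=4$.
\end{enumerate}
\end{theorem}

A \emph{factor} of $cB^m$ is a divisor in $\Int(\Z)$. It has the form $\lambda\prod_{j=0}^{n-1}(x-j)^{k_j}$ with $\lambda\in\Q$, and $\kk=(k_0,\dots,k_{n-1})$ is its \emph{exponent vector}. The \emph{depth} of a vector $\kk\in\Z^n$ is the least $J\ge0$ such that the $k_j$ with $J\le j\le n-1-J$ are all equal. Thus $J\le n/2$, and depth $0$ means that $\kk$ is constant. We write $v_p$ for the $p$-adic valuation.

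\begin{theorem}\label{thm:allc}
Let $c$ be arbitrary and $1\le J\le n/2$. If some $cB^m$ has a factor whose exponent vector has depth $J$, then $v_p(c)\ge v_p\binom nJ$ for all primes $p>\min\{2J,n-J\}$. Conversely, if $\binom nJ$ divides $c$, then $cB$ has such a factor.
\end{theorem}

For an integer $d\ge2$, let $M$ be the largest divisor of $n!$ coprime to $d$, and put
\[
F_{n,d}=\frac1M\,x(x-d)(x-2d)\cdots(x-(n-1)d)\in\Int(\Z).
\]

\begin{theorem}\label{thm:ap}
The following assertions are equivalent:
\begin{enumerate}[(A)]
\item $F_{n,d}$ is absolutely irreducible in $\Int(\Z)$.
\item $\binom xn$ is absolutely irreducible in $\Int(\Z[1/d])$.
\item Every power of $d\binom xn$ factors uniquely in $\Int(\Z)$.
\end{enumerate}
They are false if every prime divisor of $n^*$ divides $d$. Suppose that some prime divisor of $n^*$ does not divide $d$.
\begin{enumerate}[(i)]
\item If $d$ is a power of a prime $p$, they are true except exactly when $(n,p)=(6,5)$ or $(12,11)$.
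\item If $n>10$ and $n(n-1)$ has a prime divisor exceeding all prime divisors of $d$, they are true. For fixed $d$, all but finitely many $n$ satisfy these two conditions.
\end{enumerate}
\end{theorem}

For example, if $n>10$ and $y\ge2$, then $\binom xn$ is absolutely irreducible over $\Z[1/y!]$ if and only if $n$ has a prime divisor greater than $y$.

\section{Unique factorization and the cost of an exponent vector}\label{sec:cost}

We call a factor \emph{trivial} if its exponent vector is constant. Since $B(n)=1$, the trivial factors of $cB^m$ are the $\lambda B^a$ with $\lambda\mid c$ and $0\le a\le m$. Hence $cB^m$ factors uniquely if and only if all its factors are trivial.

A polynomial in $\Int(\Z)$ is \emph{image-primitive} if its values have no common prime divisor. If $g$ is image-primitive and $\lambda g\in\Int(\Z)$, then $\lambda\in\Z$.

\begin{fact}[Lucas]\label{fact:lucas}
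If $s_i$ and $t_i$ are the $p$-adic digits of $s\in\Z$ and of an integer $t\ge0$, then $\binom st\equiv\prod_i\binom{s_i}{t_i}\pmod p$. In particular, $p\nmid\binom st$ if and only if $s_i\ge t_i$ for all $i$.
\end{fact}

\begin{definition}
For a prime $p$ let $W_p=\{s\in\Z\mid p\nmid B(s)\}$. For $\kk\in\Z^n$ and $s\in W_p$ put
\[
\varphi_p(s)=\sum_{j=0}^{n-1}k_j\,v_p(s-j),\qquad\omega_p=\max_{W_p}\varphi_p-\min_{W_p}\varphi_p .
\]
The \emph{cost} of $\kk$ is $\kappa(\kk)=\prod_pp^{\omega_p}$.
\end{definition}

The set $W_p$ contains $n$ and $-1$. On $W_p$ we have $\sum_jv_p(s-j)=v_p(n!)$. So $\omega_p$ is finite, and it vanishes for $p>n$.

\begin{remark}\label{rem:normal}
The cost and the depth do not change if we negate $\kk$ or add a constant vector. They are also invariant under the reflection $j\mapsto n-1-j$, because $B(n-1-x)=\pm B(x)$. A vector of depth $J\ge1$ may therefore be assumed to be \emph{normalized}, that is,
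\[
k_{J-1}\ne0\quad\text{and}\quad k_j=0\text{ for }J\le j\le n-1-J .
\]
\end{remark}

\begin{remark}\label{rem:finite}
Let $p^h\le n<p^{h+1}$. By Fact~\ref{fact:lucas}, no $s\in W_p$ is congruent to a root of $B$ modulo $p^{h+1}$. So $\varphi_p(s)$ depends only on $s$ modulo $p^h$. Replacing the digits of $s$ in positions $\ge h$ by those of $n$, we see that $\varphi_p$ takes all its values on $W_p\cap[n,n+p^h)$.
\end{remark}

The following criterion is a quantitative form of arguments in \cite[Section~3]{RW} and \cite[Section~4]{HNR}.

\begin{proposition}\label{prop:cost}
If $\kk$ is the exponent vector of a factor of $cB^m$, then $\kappa(\kk)\mid c$. Conversely, if $\kk\in\Z^n$ and $\kappa(\kk)\mid c$, then some $cB^m$ has a factor whose exponent vector differs from $\kk$ by a constant vector.
\end{proposition}

\begin{proof}
Let $g=\lambda\prod_j(x-j)^{k_j}$ be a factor. For $s\in W_p$, the integer $g(s)$ divides $cB(s)^m$. Hence $0\le v_p(\lambda)+\varphi_p(s)\le v_p(c)$, and so $\omega_p\le v_p(c)$.

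For the converse, let $R=\lambda\prod_j(x-j)^{k_j}\in\Q(x)$ with $\lambda=\prod_pp^{-\min\varphi_p}$. Let $s\ge n$, let $p$ be a prime, and put $b=v_p(B(s))$. If $b=0$, then $0\le v_p(R(s))\le v_p(c)$. If $b\ge1$, then
\[
|v_p(R(s))|\le|v_p(\lambda)|+(b+v_p(n!))\max_j|k_j|\le Cb
\]
for an integer $C\ge\max_j|k_j|$ independent of $p$ and $s$. Thus $B^CR$ and $cB^C/R$ are polynomials with integer values at all $s\ge n$. They lie in $\Int(\Z)$, and their product is $cB^{2C}$.
\end{proof}

\begin{proposition}\label{prop:equiv}
Each of the assertions (A), (B), (C) in Theorem~\ref{thm:ap} holds if and only if the cost of every non-constant $\kk\in\Z^n$ has a prime divisor which does not divide $d$.
\end{proposition}

\begin{proof}
For (C) this follows from Proposition~\ref{prop:cost}, as every $d^tB^m$ divides a power of $dB$.

We have $\Int(\Z[1/d])=\Int(\Z)[1/d]$, see \cite[Chapter~I]{CC97}. Since $B(n)=1$, assertion (B) says that all divisors of the powers of $B$ in this ring have constant exponent vectors. Clearing denominators shows that this is equivalent to (C).

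Let $F=F_{n,d}$. The automorphism $x\mapsto dx$ of $\Int(\Z[1/d])$ takes $F$ to a unit multiple of $B$. So (B) says that the divisors of the powers of $F$ in $\Int(\Z[1/d])$ are constant multiples of powers of $F$. Now $F(1)$ is coprime to $d$, while $F(nd)=d^nn!/M$ has only prime divisors which divide $d$. Thus $F$ is image-primitive, and (A) is the same statement for the divisors in $\Int(\Z)$. Hence (B) implies (A).

Finally, let $F^m=gh$ in $\Int(\Z[1/d])$. Multiply $g$ by a unit and $h$ by its inverse so that the leading coefficient of $g$ has valuation $0$ at all $p\mid d$. The same then holds for $h$. Both polynomials have integer roots, so $g,h\in\Z_{(p)}[x]$ for all $p\mid d$, and therefore $g,h\in\Int(\Z)$. Hence (A) implies (B).
\end{proof}

\section{Number-theoretic toolbox}\label{sec:tools}

\begin{definition}\label{def:D}
Let $1\le J\le n/2$. For a prime $p$ and $0\le r<J$, let $f(p,r)$ be the least integer $f\ge0$ with
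\[
(p-1)p^f\ge2J-r .
\]
Call $(p,r)$ \emph{admissible} if $p\nmid\binom{J-1}r$. Let $D(n,J)$ be the least common multiple of the primes in $(n-J,n]$ and of the numbers $p^{\,v_p(n-r)-f(p,r)}$, where $(p,r)$ is admissible and the exponent is non-negative.
\end{definition}

\begin{remark}\label{rem:D}
The following are immediate from the definition.
\begin{enumerate}[(a)]
\item Every prime power which divides $D(n,J)$ is at most $n$.
\item If $r<J$ and $p+r>2J$, then $p^{v_p(n-r)}$ divides $D(n,J)$.
\item If $p\ge J\ge3$, then every $(p,r)$ is admissible and $f(p,r)\le1$.
\item $D(n,1)=n^*$.
\end{enumerate}
\end{remark}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:D}
Let $2\le J\le n/2$. Then $D(n,J)\ge n(n-1)/12$, except possibly if
\begin{enumerate}[(a)]
\item $(n,J)\in\{(10,3),(10,4),(10,5),(15,4),(16,3),(16,5)\}$, or
\item $J=3$, $n=2^e+1$ and $5\mid n$. In this case $n(n-2)/15$ is an integer and divides $D(n,3)$.
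\end{enumerate}
\end{proposition}

Its proof uses two published results.

\begin{fact}[Ecklund, Eggleton, Erd\H os and Selfridge \cite{EEES}]\label{fact:eees}
Let $n\ge2J$ and write $\binom nJ=uv$, where the prime divisors of $u$ are less than $J$ and those of $v$ are at least $J$. Then $u<v$, apart from twelve exceptions, all of which have $n\le56$.
\end{fact}

\begin{fact}[Rohrbach and Weis \cite{RoWe}]\label{fact:rowe}
For every integer $y\ge118$ there is a prime in $(y,14y/13]$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Write $D=D(n,J)$ and $I=(n-J,n]$. If $I$ contains two primes, then $D>n^2/4$. So we assume that $I$ contains at most one prime.

\smallskip
\textbf{Case 1: $J=2$.} All pairs are admissible. We have $f(2,r)=2$, $f(3,r)=1$, and $f(p,r)=0$ for $p\ge5$. Since $n$ and $n-1$ are coprime, $D\ge n(n-1)/12$.

\smallskip
\textbf{Case 2: $J=3$.} For odd $p$ all pairs are admissible. Here $f(3,r)=f(5,0)=f(5,1)=1$, and $f(p,r)=0$ for the other pairs with $p$ odd. So the odd part of $n(n-1)(n-2)$ divides $15D$, and it divides $3D$ if $5\nmid n(n-1)$.

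Let $n$ be odd. If $n-1$ is not a power of $2$, then $D\ge n(n-2)/5$. If $n-1=2^e$ and $5\nmid n$, then $D\ge n(n-2)/3$. Both bounds suffice. If $n-1=2^e$ and $5\mid n$, then $e$ is even, so $3\mid n-2$ and we are in (b).

Let $n$ be even. The pairs $(2,0)$ and $(2,2)$ are admissible with $f\le3$, and one of $n$, $n-2$ has valuation $1$ at $2$. Hence $D\ge n(n-1)(n-2)/240$, which suffices for $n\ge22$. For $n=6,8,12,14,18,20$, the number $D$ is divisible by $5$, $7$, $11$, $13\cdot7$, $17\cdot3$, $19\cdot3$, respectively. This leaves $n=10$ and $n=16$.

\smallskip
\textbf{Case 3: $4\le J\le9$ and $n\ge55$.} We use a device of Erd\H os. Given $p$, choose $r<J$ for which $e=v_p(n-r)$ is maximal. Then $v_p(n-i)\le v_p(i-r)$ for $0\le i<J$ with $i\ne r$, and so
\[
v_p\left(J\tbinom nJ\right)\le e-v_p\tbinom{J-1}r .
\]
If $(p,r)$ is admissible, then $v_p(D)\ge e-f(p,0)$. Otherwise $p<J$, $(J,p)\ne(4,2)$, and the $p$-part of $J\binom nJ$ is at most $n/p$. Therefore
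\[
J\binom nJ\le D\prod_{p<2J}\lambda_p ,
\]
where $\lambda_p=p$ for $p\ge J$ and $\lambda_p=\max\{p^{f(p,0)},n/p\}$ for $p<J$, except that $\lambda_2=8$ if $J=4$. The maximum equals $n/p$, unless $J=9$ and $p=2$, when it is $\max\{32,n/2\}$. It suffices to show that
\[
\frac{12\,(n-2)(n-3)\cdots(n-J+1)}{(J-1)!\,\prod_{p<2J}\lambda_p}\ge1 .
\]
There are at most $J-2$ primes below $J$, so the left side is non-decreasing in $n$. At $n=55$ and $J=4,\dots,9$ it exceeds $1.07$, $3.9$, $1.6$, $1.03$, $6.3$, $1.8$, respectively.

\smallskip
\textbf{Case 4: $J\ge10$ and $n\ge255$.} If $J\ge n/7$, two applications of Fact~\ref{fact:rowe} give two primes in $I$, because $(14/13)^2\cdot6/7<1$. If $n/14<J<n/7$, put $y=\lfloor13n/14\rfloor\ge236$. Applying Fact~\ref{fact:rowe} to $y$ and to $\lfloor y/2\rfloor$ gives primes $P$ and $p$ with $P,2p\in(y,n]\subseteq I$. Since $p>13n/28>2J$, we get $D\ge Pp>(13n/14)^2/2$.

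Now let $J\le n/14$, and let $\Pi_J$ be the product of the primes strictly between $J$ and $2J$. With $v$ as in Fact~\ref{fact:eees}, Remark~\ref{rem:D}(b) and (c) give $D\ge v/\Pi_J$. (If $J$ is prime, the lost factor $J$ is accounted for by $J!$.) Since $v^2>\binom nJ$, it suffices to prove
\begin{equation}\label{eq:need}
\binom nJ\ge\left(\frac{n(n-1)}{12}\right)^2\Pi_J^2 .
\end{equation}

For $10\le J\le22$, direct multiplication shows $\Pi_J\le3^J$. The quantity $9^{-J}\binom nJ$ increases with $J$ for $J\le n/14$. So it is enough that $\binom n{10}\ge9^{10}(n(n-1)/12)^2$. The quotient of the two sides increases with $n$, and at $n=255$ the left side exceeds $2.6\cdot10^{17}$ while the right side is less than $1.1\cdot10^{17}$.

For $J\ge23$ we use $\Pi_J\le\binom{2J-1}J\le4^{J-1}$ and show that $\binom nJ\ge n^416^{J-1}/144$. As $\binom nJ/n^4$ increases with $n$, we may take $n=14J$. By Stirling's formula, $\binom{14J}J\ge(13J)^J/J!\ge35.3^J/(3\sqrt J)$. It remains to note that $2.2^J\ge51J^{9/2}$ for $J\ge23$. This proves \eqref{eq:need}.

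\smallskip
\textbf{Case 5: $J\ge10$ and $55\le n\le254$.} In this range any $24$ consecutive integers include two primes, so $J\le23$. List in increasing order the primes from $43$ to $257$ together with
\[
94,\ 118,\ 122,\ 146,\ 158,\ 177,\ 183,\ 202,\ 206,\ 214,\ 218,\ 249 .
\]
Each added number is $2p$ or $3p$ with a prime $p\ge47>2J$. Entries which are two places apart differ by at most $10$, except for $47,59$ and $83,94$. So for $n\notin\{57,58,93\}$ the interval $(n-10,n]$ contains two entries. They are not both prime, so $n\ge94$, and they give $D\ge(n-9)^2/9\ge n(n-1)/12$. The three remaining values of $n$ appear in Table~\ref{tab}.

\smallskip
\textbf{Case 6: $J\ge4$ and $n\le54$.} For $n\in\{8,9,11,12,13\}$, the largest prime $P\le n$ lies in $I$ and is at least $n(n-1)/12$. For $n\ge14$, Table~\ref{tab} gives a sufficiently large divisor of $D$ for all pairs, other than $(15,4)$ and $(16,5)$, for which $I$ contains at most one prime. The factors marked with an asterisk come from the terms $16$, $18$, $25$ and $49$, by Definition~\ref{def:D} with $f=3,1,1,1$, respectively. All other factors are primes in $I$ or come from Remark~\ref{rem:D}(b).
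\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{lll|lll|lll}
$n$&$J$&divisor&$n$&$J$&divisor&$n$&$J$&divisor\\\hline
16&4&$13\cdot7$&28&6, 7&$23\cdot13$&45&4&$43\cdot11$\\
17&4&$17\cdot7$&28&8&$23\cdot11$&46&4, 5&$43\cdot23$\\
18&4&$17\cdot2^*$&28&9&$23\cdot5^*$&47--49&all&$47\cdot23$\\
18&5&$17\cdot7$&29&4--6&$29\cdot13$&50&4&$47\cdot7^*$\\
21&4&$19\cdot3^*$&30&4&$29\cdot7$&50&5--7&$47\cdot23$\\
22&4, 5&$19\cdot11$&30&5--7&$29\cdot13$&51&4&$17\cdot49$\\
23--25&all&$23\cdot11$&33&4&$31\cdot11$&51&5--8&$47\cdot17$\\
26&4--6&$23\cdot13$&34&4, 5&$31\cdot17$&52&4--6&$17\cdot13$\\
26&7&$23\cdot11$&35, 36&4--6&$17\cdot11$&52&7--9&$47\cdot23$\\
27&4&$13\cdot5^*$&36&7&$31\cdot17$&53, 54&all&$53\cdot17$\\
27&5, 6&$23\cdot13$&37&4--6&$37\cdot17$&57&10&$53\cdot17$\\
27&7&$23\cdot11$&38--40&all&$37\cdot19$&58&10, 11&$53\cdot29$\\
27&8&$23\cdot5^*$&41&4&$41\cdot19$&93&10&$89\cdot31$\\
28&4, 5&$13\cdot5^*$&42&4, 5&$41\cdot13$&&&
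\end{tabular}
\medskip
\caption{Divisors of $D(n,J)$ which are at least $n(n-1)/12$. Here ``all'' means all $J\ge4$ such that $(n-J,n]$ contains at most one prime.}\label{tab}
\end{table}

The last two facts are needed only for Theorem~\ref{thm:ap}(ii).

\begin{fact}[{\cite[Theorem~2]{RW}}]\label{fact:rw}
If $n>10$, $J\ge2$ and $(n-J,n]$ contains no prime, then one of $n,n-1,\dots,n-J+1$ has a prime divisor greater than $2J$.
\end{fact}

\begin{fact}[St\o rmer \cite{St}]\label{fact:stormer}
For each $y$ there are only finitely many $n$ such that all prime divisors of $n(n-1)$ are at most $y$.
\end{fact}

\section{The cost and the depth}\label{sec:depth}

\subsection{The contribution of a single prime}

\begin{proposition}\label{prop:key}
Let $\kk$ be normalized of depth $J\ge1$. For every admissible pair $(p,r)$,
\[
\omega_p\ge\bigl(v_p(n-r)-f(p,r)\bigr)\,|k_{J-1}| .
\]
Moreover, $D(n,J)$ divides $\kappa(\kk)$.
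\end{proposition}

\begin{proof}
Put $q=n-r$, $e=v_p(q)$ and $f=f(p,r)$. We may assume $e>f$. We compare
\[
s=q+J-1\quad\text{and}\quad s'=s+p^f .
\]
Since $J-1<(p-1)p^f$, adding $p^f$ to $J-1$ raises one digit without a carry, and the sum is less than $p^e$. By Fact~\ref{fact:lucas} and admissibility,
\[
B(s)\equiv\binom{J-1}r\not\equiv0\quad\text{and}\quad B(s')\equiv\binom{J-1+p^f}r\not\equiv0\pmod p .
\]
So $s,s'\in W_p$.

For $j=J-1$ we have $v_p(s-j)=e$ and $v_p(s'-j)=f$. Let $j$ be any other index with $k_j\ne0$. If $j<J-1$, then $s-j=q+a$ with $1\le a\le J-1$. If $j\ge n-J$, then $s-j=a$ with $J-r\le a\le2J-r-1$. In both cases $1\le a<(p-1)p^f$. Thus $a$ and $a+p^f$ lie in $[1,p^{f+1})$ and are congruent modulo $p^f$. They therefore have the same valuation, which is less than $e$. Hence $v_p(s-j)=v_p(s'-j)$, and
\[
\varphi_p(s)-\varphi_p(s')=(e-f)k_{J-1}.
\]

It remains to consider a prime $P\in(n-J,n]$; here we argue as in \cite{RW}. For $n-P\le i\le P-1$ we have $P+i\in W_P$ and $\varphi_P(P+i)=k_i$. This range of $i$ contains $[J-1,n-J]$, on which $\kk$ is not constant. So $\omega_P\ge1$.
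\end{proof}

The next lemma is essentially a case of \cite[Corollary~8.9]{FNR}. We include a short proof.

\begin{lemma}\label{lem:pp}
If $n=p^e$ and $\kk$ is not constant, then $p\mid\kappa(\kk)$.
\end{lemma}

\begin{proof}
For $0\le i<n$ we have $n+i\in W_p$ and
\[
\varphi_p(n+i)=\sum_{l=1}^e\ \sum_{j\equiv i\bmod p^l}k_j .
\]
Let $t\ge1$ be minimal such that $k_j$ depends only on $j$ modulo $p^t$. Choose $i\equiv i'\pmod{p^{t-1}}$ with $k_i\ne k_{i'}$. Then
\[
\varphi_p(n+i)-\varphi_p(n+i')=(1+p+\dots+p^{e-t})(k_i-k_{i'})\ne0 .\qedhere
\]
\end{proof}

\subsection{Vectors of depth at least two}

\begin{proposition}\label{prop:deep}
Let $\kk$ have depth $J\ge2$, and let $\kappa=\kappa(\kk)$.
\begin{enumerate}[(i)]
\item $\kappa\ge n(n-1)/12$.
\item If $\kappa$ is a power of a prime $p$, then $n$ is a power of $p$ or $(n,p)\in\{(6,5),(12,11)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
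Let $\kk$ be normalized. By Propositions~\ref{prop:D} and~\ref{prop:key}, for (i) we need only treat the exceptions in Proposition~\ref{prop:D}. In each of them we find a divisor of $\kappa$ and show that $\kappa$ is a proper multiple of it. Twice this divisor is always at least $n(n-1)/12$. Membership in $W_p$ is checked by Fact~\ref{fact:lucas}.

\smallskip
\textbf{$n=10$ and $J\ge4$.} Here $7\mid\kappa$. Suppose that $\kappa$ is a power of $7$. Then $\varphi_3$ is constant on $\{10,11,13,14,16,17\}$, which gives $k_1=k_4=k_7=k_2=k_5=k_8$. Also $\varphi_5(10+i)=k_i+k_{i+5}$ is constant for $0\le i\le4$. So $\kk$ is constant, a contradiction.

\smallskip
\textbf{$n=10$ and $J=3$.} Here $6\mid\kappa$. Suppose that $\kappa=6$. From $\omega_5=0$ we get $k_1=k_8=k_2+k_7$. Hence $\varphi_3(11)-\varphi_3(16)=2(k_2-k_7)$, and $\omega_3=1$ forces $k_2=k_7$. But then $\varphi_3(10)-\varphi_3(13)=k_1=2k_2\ne0$, which contradicts $\omega_3=1$.

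\smallskip
\textbf{$n=15$ and $J=4$.} Here $13\mid\kappa$. Suppose that $\kappa$ is a power of $13$. Since $\varphi_7(14+i)=k_i+k_{i+7}$ for $1\le i\le6$, the entries $k_1,k_2,k_3,k_{11},k_{12},k_{13}$ have a common value $u\ne0$. From $\varphi_5(15)=\varphi_5(16)$ we get $k_0=2u$. Then $\varphi_3(15)=4u$ and $\varphi_3(16)=2u$, a contradiction.

\smallskip
\textbf{$n=16$ and $J=5$.} Here $13\mid\kappa$, and $2\mid\kappa$ by Lemma~\ref{lem:pp}.

\smallskip
\textbf{$n=16$ and $J=3$.} Here $14\mid\kappa$. Suppose that $\kappa=14$. From $\varphi_5(17)=\varphi_5(19)$ we get $k_{14}=k_2$. As $\omega_2=1$ and $\varphi_2(16)-\varphi_2(20)=2k_0$, we have $k_0=0$. Then $\varphi_2(18)-\varphi_2(20)=4k_2\ne0$, which contradicts $\omega_2=1$.

\smallskip
\textbf{$n=2^e+1$ with $5\mid n$, and $J=3$.} Here $e\equiv2\pmod4$, $e\ge6$, and the odd number $n(n-2)/15$ divides $\kappa$. Suppose that it equals $\kappa$. Then $0=\varphi_2(n)-\varphi_2(n+4)=(e-2)k_1$, so $k_1=0$. With $v=v_5(n)$ we have $\omega_5=v-1$ and
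\[
\varphi_5(n+1)=0,\qquad\varphi_5(n+2)=vk_2+k_{n-3},\qquad\varphi_5(-3)=k_2+vk_{n-3}.
\]
If $k_2+k_{n-3}\ne0$, we may assume that this sum is positive. Then $\max\{k_2,k_{n-3}\}\ge1$, so one of the last two values is at least $v$, which is impossible. Hence $k_{n-3}=-k_2$.

The number $n-2=(2^{e/2}-1)(2^{e/2}+1)$ is odd, is not a prime power, and is not divisible by $5$. So it has a prime divisor $p\ge7$. Now $\varphi_p(n)-\varphi_p(-1)=2k_2\,v_p(n-2)$, which contradicts $\omega_p=v_p(n-2)$. This proves (i).

\smallskip
For (ii), let first $n\ge14$, so that $n(n-1)/12>n$. Outside the exceptions, $D(n,J)$ has two distinct prime divisors by Remark~\ref{rem:D}(a). The same holds in case (b) of Proposition~\ref{prop:D}, since there $n(n-2)/15>n$. For the exceptions with $n=15,16$ we have just seen that $\kappa$ is not a prime power.

If $n\le13$ is a prime power, Lemma~\ref{lem:pp} applies. For $n=6$ and $n=12$, the prime $n-1$ divides $\kappa$. For $n=10$ we have $15\mid D(10,2)$, and $J\ge3$ was treated above.
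\end{proof}

\begin{corollary}\label{cor:min}
Every non-constant $\kk\in\Z^n$ has cost at least $n^*$.
\end{corollary}

\begin{proof}
For depth $1$ use $D(n,1)=n^*$. For larger depth, Proposition~\ref{prop:deep}(i) suffices if $n\ge6$ is even or $n\ge13$ is odd. Lemma~\ref{lem:pp} covers $n=3,4,5,7,11$.

Let $n=9$. Then $3\mid\kappa(\kk)$ and $\kappa(\kk)\ge6$, so we must exclude cost $6$. A vector of depth at least $3$ has cost divisible by $7$. Suppose that $\kk$ is normalized of depth $2$ and has cost $6$. Then $\varphi_2(9)-\varphi_2(15)=2(k_1-k_7)$ forces $k_7=k_1\ne0$. Now $\varphi_3$ takes the values $2k_0$, $k_0$, $3k_1$ at $9$, $12$, $10$. So $|k_0|\le1$ and $|3k_1-k_0|\le1$, which is impossible.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}]
If $c<n^*$, all factors of $cB^m$ are trivial by Proposition~\ref{prop:cost} and Corollary~\ref{cor:min}. The element $n^*B^2$ has a non-trivial factor by \eqref{id3} or \eqref{id4}. This proves the corollary.

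Now let $c<n(n-1)/12$, and let $g$ be a factor of $cB^m$. By Proposition~\ref{prop:deep}(i), its exponent vector has depth at most $1$. So $g$ is a constant multiple of $B^ax^u(x-n+1)^w$ with $a\ge0$ and $u,w\in\Z$. We call $(u,w)$ the \emph{type} of $g$.

Apply Proposition~\ref{prop:key} to $(u,0,\dots,0,w)$ and to its reflection. It shows that $(n^*)^{|u|}$ and $(n^*)^{|w|}$ divide $c$. For this vector $\varphi_p(n)-\varphi_p(-1)=(u-w)v_p(n)$, so $n^{|u-w|}$ divides $c$ too. Since $c<(n^*)^2$, the type lies in the set $T$ of the seven pairs below. To each of them we attach a polynomial $G$ of that type:
\[
\begin{array}{c|ccccccc}
\text{type}&(0,0)&(1,0)&(0,1)&(1,1)&(-1,0)&(0,-1)&(-1,-1)\\\hline
G&1&x&x-n+1&Q&\binom{x-1}{n-1}&\binom x{n-1}&N
\end{array}
\]

Each $B^bG$ with $b\ge0$ is image-primitive. Indeed, for $G\ne Q$ it takes the value $\pm1$ at $n$ or at $-1$. The value of $B^bQ$ at $n$ is $n^*$. An odd prime divisor of $n^*$ does not divide its value at $n+1$, and if $n^*$ is even, its value at $n+2$ is odd.

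If $g$ has type $(-1,-1)$, then $a\ge2$. Otherwise $a=1$, and $g$ and its cofactor are integer multiples of $\binom{x-1}{n-2}$ and $B^{m-1}Q$. As $\binom{x-1}{n-2}Q=n^*(n-1)B$, this would give $n^*(n-1)\mid c$, which is impossible. It follows that every factor has the form
\[
g=\lambda B^bG\qquad\text{with }\lambda\in\Z,\ b\ge0\text{ and }G\text{ as above}.
\]

We next decide which $G\ne1$ are irreducible. The linear and binomial ones are. The polynomial $Q$ is reducible for odd $n$. It is irreducible for even $n$, since it is image-primitive and linear elements of $\Int(\Z)$ have integer coefficients. Suppose that $N$ divides $cB^m$ and that $N=g_1g_2$. We have $N(n)=N(-1)=1$, and $1$ and $N$ are the only $G$ with $|G(n)|=|G(-1)|=1$. Types add, so one $g_i$ is a multiple of $N$ and the other is $\pm1$. Thus $N$ is irreducible. Consequently, each identity which can be applied to the trivial factorization produces a factorization, and different identities produce different ones.

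Conversely, consider a non-trivial factorization of $cB^m$. Up to sign, its members are primes, copies of $B$, and at least one polynomial $G\ne1$. The types of the latter add up to $(0,0)$. The sum of any two of them is the type of a factor, so it lies in $T$. Two non-zero types have their sum in $T$ only if they are opposite, or are distinct members of one of the triples
\[
\{(1,0),(0,1),(-1,-1)\},\qquad\{(-1,0),(0,-1),(1,1)\}.
\]
Hence the non-zero types which occur form either one opposite pair or one of these triples. The three pairs give \eqref{id1}, \eqref{id2} and \eqref{id4}, where the last requires $n$ to be even because $Q$ must be irreducible. The first triple gives \eqref{id3}. The second triple has product $nn^*B^2$, and it cannot occur because $c<nn^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allc}]
Let $p>\min\{2J,n-J\}$. Then $p>J$, so $p$ divides at most one of $n,\dots,n-J+1$ and does not divide $J!$. By Definition~\ref{def:D} and Remark~\ref{rem:D}(b), $v_p(D(n,J))\ge v_p\binom nJ$. The first assertion now follows from Propositions~\ref{prop:cost} and~\ref{prop:key}. The second follows from
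\begin{equation}\label{eq:split}
\binom nJB=\binom xJ\binom{x-J}{n-J},
\end{equation}
as the exponent vector of $\binom xJ$ has depth $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) We have $c/n^*=(n-1)/6\notin\Z$. With $H_1=\binom{x-2}{n-2}$ and $H_2=\binom x{n-2}$,
\begin{equation}\label{eq:H}
x(x-1)H_1=(x-n+1)(x-n+2)H_2=n(n-1)B .
\end{equation}
Therefore
\[
cB^2=\frac{x(x-1)(x-n+1)(x-n+2)}{24}\cdot\frac{2H_1H_2}{n(n-1)} .
\]
The first factor is non-trivial. It is integer-valued, since its roots cover all residues modulo $4$ and modulo $3$. It remains to show that $n(n-1)/2$ divides $H_1(s)H_2(s)$ for all $s\in\Z$.

A prime $p\mid n-1$ is odd, so it does not divide both $s-1$ and $s-n+2$. Since $(x-1)H_1=(n-1)\binom{x-1}{n-1}$ and $(x-n+2)H_2=(n-1)\binom x{n-1}$, the $p$-part of $n-1$ divides $H_1(s)$ or $H_2(s)$.

An odd prime $p\mid n$ is at least $5$, so it does not divide both $s(s-1)$ and $(s-n+1)(s-n+2)$. Moreover, one of these two products is congruent to $2$ modulo $4$. By \eqref{eq:H}, $n/2$ divides $H_1(s)H_2(s)$.

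(ii) If $n$ is prime or $n=4$, then $n^*$ is prime. By Lemma~\ref{lem:pp} it divides the cost of every non-constant vector, and Proposition~\ref{prop:cost} applies. For all other $n$ it suffices, by \eqref{eq:split}, to find $0<J<n$ with $n^*\nmid\binom nJ$. If $n$ is not a power of a prime, take an odd prime $p\mid n$ and $J=p^{v_p(n)}$; then $p\nmid\binom nJ$. If $n=p^e$, take $J=p^{e-1}$; then $v_p\binom nJ=1$, whereas $p^2\mid n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
The equivalence is Proposition~\ref{prop:equiv}. If all prime divisors of $n^*$ divide $d$, then $n^*B^2$ divides a power of $dB$, and (C) is false.

Assume now that some prime divisor of $n^*$ does not divide $d$. Let $\kk$ be a non-constant vector such that all prime divisors of $\kappa(\kk)$ divide $d$. Since $D(n,1)=n^*$, it has depth $J\ge2$.

(i) By our assumption, $n$ is not a power of $p$. So Proposition~\ref{prop:deep}(ii) shows that $\kk$ can exist only for $(n,p)=(6,5)$ or $(12,11)$. In these cases it does exist, as one checks with Remark~\ref{rem:finite}. For $n=6$ take $\kk=(2,1,0,0,1,2)$. Then $\varphi_2$ and $\varphi_3$ have the constant values $3$ and $2$. For $n=12$ take
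\[
\kk=(10,7,1,0,-1,0,0,-1,0,1,7,10).
\]
Then $\varphi_2$, $\varphi_3$, $\varphi_5$, $\varphi_7$ have the constant values $25$, $11$, $0$, $0$.

(ii) Let $q$ be a prime divisor of $n(n-1)$ which exceeds all prime divisors of $d$. We show that $D(n,J)$ has a prime divisor at least $q$, which contradicts the choice of $\kk$. If $q>2J$, then $q\mid D(n,J)$. If $(n-J,n]$ contains a prime, then it contains the largest prime $P\le n$, and $P\ge q$. In the remaining case, Fact~\ref{fact:rw} and Remark~\ref{rem:D}(b) give a prime divisor $p>2J\ge q$. The last assertion of the theorem is Fact~\ref{fact:stormer}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC97} P.-J. Cahen and J.-L. Chabert, \emph{Integer-valued polynomials}, Mathematical Surveys and Monographs 48, Amer. Math. Soc., 1997.

\bibitem{CC16} P.-J. Cahen and J.-L. Chabert, \emph{What you should know about integer-valued polynomials}, Amer. Math. Monthly \textbf{123} (2016), 311--337.

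\bibitem{EEES} E. F. Ecklund, Jr., R. B. Eggleton, P. Erd\H os and J. L. Selfridge, \emph{On the prime factorization of binomial coefficients}, J. Austral. Math. Soc. Ser. A \textbf{26} (1978), 257--269.

\bibitem{FN} S. Frisch and S. Nakato, \emph{A graph-theoretic criterion for absolute irreducibility of integer-valued polynomials with square-free denominator}, Comm. Algebra \textbf{48} (2020); arXiv:1912.10535.

\bibitem{FNR} S. Frisch, S. Nakato and R. Rissner, \emph{Split absolutely irreducible integer-valued polynomials over discrete valuation domains}, J. Algebra \textbf{602} (2022); arXiv:2107.14276.

\bibitem{HNR} M. Hiebler, S. Nakato and R. Rissner, \emph{Characterizing absolutely irreducible integer-valued polynomials over discrete valuation domains}, J. Algebra \textbf{633} (2023); arXiv:2211.15981.

\bibitem{McC} B. McClain, Honors thesis, Trinity University, 2004.

\bibitem{Nak} S. Nakato, \emph{Non-absolutely irreducible elements in the ring of integer-valued polynomials}, Comm. Algebra \textbf{48} (2020); arXiv:1910.10278.

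\bibitem{RW} R. Rissner and D. Windisch, \emph{Absolute irreducibility of the binomial polynomials}, J. Algebra \textbf{578} (2021); arXiv:2009.02322.

\bibitem{RoWe} H. Rohrbach and J. Weis, \emph{Zum finiten Fall des Bertrandschen Postulats}, J. Reine Angew. Math. \textbf{214/215} (1964), 432--440.

\bibitem{St} C. St\o rmer, \emph{Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications}, Skrifter Videnskabs-selskabet (Christiania), Mat.-Naturv. Kl. (1897), no.~2.

\bibitem{TW} R. Tichy and D. Windisch, \emph{Irreducibility properties of Carlitz' binomial coefficients for algebraic function fields}, arXiv:2310.02061.

\end{thebibliography}

\end{document}
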